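\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathsf E}
\newcommand{\Av}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Nonuniqueness of Gradient Flows]{Nonuniqueness of Gradient Flows of Nonlocal Interaction Energies}
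\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Wasserstein gradient flows of interaction energies with power-law repulsion $-|x|^p/p$ in $\R^d$. For every integer $p$ with $2-d<p<2$, we prove that the flow is unique in $L^m$ if and only if $m\geq d/(d+p-2)$. Below this exponent, one compactly supported density can generate uncountably many flows, all with bounded velocity and exact energy dissipation. Each of them is a limit of gradient flows of the regularized energies with well-prepared initial data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interaction energy
\begin{equation}\label{energy}
\E(\mu)=\frac12\int_{\R^d}\!\int_{\R^d}K(x-y)\,d\mu(x)d\mu(y),\qquad K(x)=\chi\frac{|x|^q}{q}-\frac{|x|^p}{p},
\end{equation}
where $\mu$ is a probability measure, $\chi\geq0$, $p<q$, and $|x|^0/0$ means $\log|x|$. Nearby particles repel and, when $\chi>0$, distant particles attract. Such energies describe swarms and self-assembly \cite{BCLR}, and their repulsive parts are used in statistics as discrepancies between measures \cite{CCCF,RSW}. The gradient flow of $\E$ in the 2-Wasserstein metric $d_W$ is the \emph{aggregation equation}
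\begin{equation}\label{agg}
\partial_t\mu+\dv(\mu v)=0,\qquad v=-\nabla K*\mu,\qquad \mu(0)=\mu_0 .
\end{equation}

Whether $\mu_0$ determines the flow depends on the singularity of $K$. For semiconvex kernels it does \cite{AGS,CDFLS}. A repulsive singularity with $p<2$ destroys semiconvexity, and the known theory replaces it by integrability of the density. For $2-d<p<2$, Bertozzi, Laurent, and Rosado \cite{BLR} obtained existence and uniqueness in $L^m$ when $m$ exceeds
\[
m_*:=\frac{d}{d+p-2},
\]
the exponent above which the velocity is Lipschitz; see also \cite{CCH,Craig} and the recent well-posedness results in \cite{CCCF,RSW}. For the Coulomb kernel $p=2-d$ one has $m_*=\infty$. Bounded solutions are then unique, and Serfaty and V\'azquez \cite{SV} list uniqueness beyond this class as an open problem.

When the singularity is attractive, $m_*$ is sharp because less integrable data can collapse instantly \cite{BLR,Dong,BGL}. This cannot happen for \eqref{energy}. Repulsion propagates every $L^m$ bound, solutions continue to exist below $m_*$, and the question is their uniqueness. The familiar ambiguity for repulsive kernels concerns atoms, which may either stay in place or spread. For $K=-|x|$ on the line, the gradient flow structure removes it \cite{BCDP}.

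The question also arises in numerical approximation. Motivated by the blob method \cite{CB}, Craig and Topaloglu \cite{CT} studied the energies $\E_\epsilon$ with kernels $K_\epsilon=\varphi_\epsilon*K*\varphi_\epsilon$. They showed that gradient flows of $\E_\epsilon$ with well-prepared data and uniformly bounded densities converge, along a subsequence, to gradient flows of $\E$. One would like to know whether energy dissipation, or this approximation, singles out one flow when the density is unbounded.

We show that neither does, and we find the exact threshold. Our hypotheses are
\begin{itemize}
\item[(E1)] $d\geq2$, and $p$ is an integer with $2-d<p<2$;
\item[(E2)] $\chi\geq0$ and $p<q\leq2$.
\end{itemize}
They cover the repulsions $-|x|$ for $d\geq2$, $-\log|x|$ for $d\geq3$, and $|x|^{-1}$ for $d\geq4$. Our main result, Theorem \ref{main}, states that \emph{for every $m<m_*$ there is a compactly supported $\mu_0\in L^m$ from which uncountably many gradient flows start}. These flows are continuous in $L^m$, satisfy the energy identity, and belong to the uniqueness class of \cite{BLR} at every positive time. Each is a limit of regularized gradient flows whose data are well-prepared and converge strongly in $L^m$ (Corollary \ref{selection}). At $m=m_*$, uniqueness holds (Proposition \ref{wp}).

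The mechanism is the buckling of a thin layer. Put $n=2-p$. Inside an $n$-dimensional plane the repulsion is the Coulomb force of $\R^n$, whereas the strain it creates across the plane diverges logarithmically. We use this to build a self-similar solution, with length scale $t^\beta$, that separates particles across the plane much faster than $t^\beta$. A second layer, far thinner and lighter than the first, then acts as an amplifier. Its particles are deflected slightly as they approach the origin in self-similar coordinates. They leave with a large displacement, which in turn deflects the particles arriving next. This feedback produces an unstable eigenvalue.

The passage from an unstable self-similar solution to nonuniqueness follows the program of Jia and \v Sver\'ak \cite{JS}. It was carried out for forced fluid equations in \cite{Vishik,ABC}; see \cite{Coi} for recent work on the unforced Euler equations. Our use of a nearly critical homogeneity, for which many scales contribute to the strain, is related to Elgindi's \cite{Elgindi}. The thickening of singular layers is the fattening instability of \cite{BCLR}, and our eigenvalues arise like those of equations with a large delay \cite{LWY}.

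\begin{remark}[Scope]
The integrality of $p$ provides the plane, and $p>2-d$ provides a direction transverse to it. We do not treat noninteger powers or the Coulomb kernel. Also, Corollary \ref{selection} allows the initial data to depend on $\epsilon$, as \cite{CT} does. It makes no claim about data independent of $\epsilon$.
\end{remark}

Section \ref{prelim} collects estimates on the kernel and proves well-posedness for $m\geq m_*$. Section \ref{selfsim} constructs the self-similar solutions, and section \ref{instab} shows that one of them is unstable. In section \ref{nonuniq} we truncate it to finite mass and prove the main theorem.

Throughout, $n=2-p\geq1$ and $k=d-n\geq1$, so that $m_*=d/k$. We write $x=(x',x'')\in\R^n\times\R^k$, $r=|x'|$, $z=|x''|$, and $\jb x=\max\{1,|x|\}$. The projection onto $\{0\}\times\R^k$ is $\Pi$. A measure is \emph{symmetric} if it is invariant under $O(n)\times O(k)$. We identify absolutely continuous measures with their densities.

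\section{Preliminaries}\label{prelim}

\subsection{The repulsive force}
The force is $F(x)=x/|x|^n$. The matrix $\nabla F$ is symmetric, and
\begin{equation}\label{DF}
\nabla F(x)\leq|x|^{-n}I,\qquad \dv F(x)=k|x|^{-n}.
\end{equation}
For $0\leq\gamma\leq1/2$, distinguishing $|y|\leq|x|/2$ from $|y|>|x|/2$ gives
\begin{equation}\label{taylor}
\begin{gathered}
|Q(x,y)|+|y|\,|\nabla F(x+y)-\nabla F(x)|\leq C|y|^{1+\gamma}\big(|x|^{-n-\gamma}+|x+y|^{-n-\gamma}\big),\\
\text{where }\ Q(x,y):=F(x+y)-F(x)-\nabla F(x)y .
\end{gathered}
\end{equation}
For a measure $\varrho\geq0$, let $U^\gamma_\varrho=|\cdot|^{-n-\gamma}*\varrho$ and $U_\varrho=U_\varrho^0$. Splitting the integral at a suitable radius,
\begin{equation}\label{interp}
U^\gamma_\varrho\leq C\|\varrho\|_{L^1}^{(k-\gamma)/d}\|\varrho\|_{L^\infty}^{(n+\gamma)/d}.
\end{equation}
If $\varrho$ is symmetric, possibly of infinite mass, and $U_\varrho$ and $U^\gamma_\varrho$ are bounded for some $\gamma>0$, we define
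\[
v_\varrho(x)=\int\big(F(x-y)+F(y)\big)\,d\varrho(y).
\]
By \eqref{taylor}, $v_\varrho\in C^{1,\gamma}$ and $\nabla v_\varrho=\nabla F*\varrho$. By symmetry, $v_\varrho=(ax',bx'')$ with continuous functions $a,b$ of $(r,z)$. The sign of $a$ in the next lemma reflects the subharmonicity of the Riesz kernel on $n$-planes (cf.\ \cite{HL}).

\begin{lemma}[Symmetric fields]\label{fields}
Let $N_\varrho(x)=\int|x''-y''|^2|x-y|^{-n-2}\,d\varrho(y)$. Then $a(x)$ is the mean of $N_\varrho$ over $\{|y'|\leq r,\ y''=x''\}$, and $b(x)$ is the mean of $U_\varrho-\frac nkN_\varrho$ over $\{y'=x',\ |y''|\leq z\}$. Moreover,
\begin{equation}\label{Uminusb}
0\leq U_\varrho(x)-b(x)\leq C\int\min\Big\{1,\frac{|y''|^2}{|x-y|^2}\Big\}\frac{d\varrho(y)}{|x-y|^n}.
\end{equation}
\end{lemma}

\begin{proof}
The divergences of $v_\varrho$ in $x'$ and in $x''$ are $nN_\varrho$ and $kU_\varrho-nN_\varrho$, so the first claims follow from the divergence theorem. For the last, let $z>0$ and $\sigma=y''\cdot x''/z$. Pairing $y$ with its reflection across $\{\sigma=0\}$ gives
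\[
U_\varrho(x)-b(x)=\int_{\sigma>0}\frac\sigma z\Big(|x-y|^{-n}-\big(|x-y|^2+4z\sigma\big)^{-n/2}\Big)d\varrho(y).
\]
The integrand is at most $C|x-y|^{-n}\min\{\sigma/z,\sigma^2/|x-y|^2\}$. This minimum is at most $4$, since $\sigma>2z$ implies $|x-y|\geq\sigma/2$. For $z=0$, we have $U_\varrho-b=\frac nkN_\varrho$.
\end{proof}

\subsection{Gradient flows and their regularization}
Fix a radial probability density $\varphi\in C_c^\infty(\R^d)$ and let $\varphi_\epsilon=\epsilon^{-d}\varphi(\cdot/\epsilon)$. Since $D^2K_\epsilon$ is bounded, the gradient flow of $\E_\epsilon$ is the unique solution by characteristics of \eqref{agg} with $K_\epsilon$ in place of $K$ \cite{CDFLS}.

\begin{defi}
Let $m>d/(k+1)$. An \emph{$L^m$ solution} is a weakly continuous curve of nonnegative densities $\mu(t)$, $t\geq0$, whose supports and $L^m$ norms are bounded on bounded time intervals, and which solves \eqref{agg} in distributions.
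\end{defi}

For such $m$, the functions $K$ and $\nabla K$ belong to $L^{m/(m-1)}_{\rm loc}$, so $v$ is continuous and locally bounded. Letting $\epsilon\to0$ in $\frac d{dt}\E_\epsilon(\mu)=\int(\nabla K_\epsilon*\mu)\cdot v\,d\mu$ gives the energy identity
\begin{equation}\label{EI}
\E(\mu(t))+\int_0^t\!\int|v|^2\,d\mu\,dt'=\E(\mu_0).
\end{equation}
The metric derivative of $\mu$ is at most $\|v\|_{L^2(\mu)}$. Thus every $L^m$ solution is a gradient flow, in the sense that it satisfies the inequality of maximal slope with gradient $\|\nabla K*\mu\|_{L^2(\mu)}$.

The next result is essentially known for $m>m_*$ \cite{BLR}. The endpoint follows from an Osgood argument.

\begin{proposition}[Well-posedness]\label{wp}
Assume (E1)--(E2). Let $\mu_0\in L^m$ be nonnegative and compactly supported, with $d/(k+1)<m<\infty$. Then there is an $L^m$ solution with $\|\mu(t)\|_{L^m}\leq e^{Ct}\|\mu_0\|_{L^m}$, where $C$ depends only on $K$ and the mass. If $m\geq m_*$, it is the only $L^{m_*}$ solution, and the gradient flows of $\E_\epsilon$ starting from $\mu_0$ converge to it in $d_W$, locally uniformly in time. If $m>m_*$, then $v$ is locally $C^{1,\gamma}$ in space for some $\gamma>0$, and $\mu$ is transported by its flow.
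\end{proposition}

\begin{proof}
By (E2),
\begin{equation}\label{lapK}
-\Delta K\geq-C\ \text{ on }\R^d,\qquad -\Delta K(x)\geq\tfrac k2|x|^{-n}\ \text{ for small }|x|.
\end{equation}
The regularized velocities therefore have divergence bounded below, which gives the $L^m$ bound uniformly in $\epsilon$. Since $|\nabla K|\leq C(|x|^{1-n}+|x|)$, the supports are uniformly bounded, and the velocities are locally bounded and equicontinuous. Subsequential limits exist and are $L^m$ solutions.

Consider two $L^{m_*}$ solutions with the same datum. Each is a superposition of integral curves of its velocity \cite[Theorem 8.2.1]{AGS}. Let $\delta(t)$ be the supremum of the distances, at time $t$, between integral curves of the two velocities that start at the same point of the support of $\mu_0$. On bounded sets,
\[
|\nabla K(x)-\nabla K(y)|\leq C\frac{\min\{\delta,|x|\}}{|x|^n}+C\frac{\min\{\delta,|y|\}}{|y|^n}\qquad\text{if }|x-y|\leq2\delta .
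\]
By H\"older's inequality, both solutions give mass at most $C\sigma^n$ to balls of radius $\sigma$. Coupling the two superpositions through the starting point, we get $\delta(t)\leq C\int_0^t\delta\,(1+\log_+(1/\delta))\,dt'$. Hence $\delta=0$. Uniqueness implies convergence of the whole regularized family. The last claim follows from \eqref{taylor}.
\end{proof}

For $m>m_*$, the same computation has no logarithm. It shows that trajectories depend continuously, in the uniform norm, on displacements of the initial datum that keep it bounded in $L^m$.

\section{Self-similar solutions}\label{selfsim}

In this section and the next, $\chi=0$. Let $\beta$ be large, and set
\[
\alpha=1/\beta,\qquad \kappa=n\beta-1 .
\]
We seek a solution with velocity $V(t,x)=t^{\beta-1}v(t^{-\beta}x)$.

\subsection{Thin layers}
Let $\omega'\in\mathbb S^{n-1}$, $\omega''\in\mathbb S^{k-1}$, and $\zeta\in[1,2]$ be independent and uniformly distributed, and let $\Av$ denote expectation. The \emph{layer of thickness $\bar h$} is the symmetric measure
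\[
\int f\,d\rho_0^{\bar h}=\int_0^\infty\Av f(\ell\omega',\ell\bar h\zeta\omega'')\,\ell^{n-\alpha}\,\frac{d\ell}\ell .
\]
Its density is homogeneous of degree $-k-\alpha$ and is at most $C_d\,r^{-\alpha}z^{-k}$. Our initial datum is
\[
\rho_0=\rho_0^h+\sqrt\eta\,\rho_0^\eta,\qquad 0\leq\eta\leq h/4 .
\]
We call the two terms the \emph{main layer} and the \emph{inner layer}. The latter is absent if $\eta=0$.

Let $\cV$ be the set of $C^1$ fields $v=(a(r,z)x',b(r,z)x'')$ such that
\begin{itemize}
\item[(V1)] $0\leq a\leq A\jb x^{-\alpha}$, and $a\leq3|x|^{-\alpha}$ when $r\geq1$ and $z\leq e^{-\beta}r$;
\item[(V2)] $c_0\beta\jb x^{-\alpha}\leq b\leq C_0(|x|^{-\alpha}+|x|^{-2\alpha})\big(\beta+\log(|x|/z)\big)$;
\item[(V3)] $\dv v\geq kb$;
\item[(V4)] $|\nabla v|\leq B\jb x^{-\alpha}$ and $[\nabla v]_{C^\gamma}\leq B$.
\end{itemize}
The constants are chosen in the following order. First come $c_0\leq1/4$, $C_0\geq1$, and $T\geq1$, which depend only on $d$. We put
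\[
L=2e^{C_0(1+eT)^2},\qquad h=e^{-L\beta}.
\]
Next come $\gamma>0$ and $A\geq1$, then $\beta$ (large), and finally $B$ (large) and $\eta$ (small). In this section, $c$ and $C$ depend only on $d$, and not on $c_0,C_0,T$. Constants $C'$ may depend on $c_0,C_0,T$, but not on $A$ or $\beta$.

The set $\cV$ is convex and compact in $C^1_{\rm loc}$. It contains $(1+|x|^2)^{-\alpha/2}(x',2c_0\beta x'')$.

Fix $v\in\cV$. Since $|\nabla V|\leq B|x|^{-\alpha}$, the flow $X(t,x)$ of $V$ starting at $t=0$ is well defined for $x\neq0$, and $X(t,\ell x)=\ell X(t/\ell^\alpha,x)$. Define
\[
\varrho^{\bar h}=X(1,\cdot)_\#\rho_0^{\bar h}\quad(\bar h=h,\eta),\qquad \varrho=\varrho^h+\sqrt\eta\,\varrho^\eta .
\]
If $v_\varrho=v$, then $X(t,\cdot)_\#\rho_0$ is a self-similar solution.

Write $X(t)=(R(t)\omega',Z(t)\omega'')$ for the trajectory from $(\omega',\bar h\zeta\omega'')$. We call $Y(t)=t^{-\beta}X(t)$ a \emph{streamline}, and $t$ the \emph{age} of the point $Y(t)$. The substitution $\ell=t^{-\beta}$ gives
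\begin{equation}\label{stream}
\int f\,d\varrho^{\bar h}=\beta\int_0^\infty\Av f(Y(t))\,t^{-\kappa}\,\frac{dt}t .
\end{equation}
In particular, the points of age at least $t$ have mass at most $Ct^{-\kappa}$.

\begin{lemma}[Trajectories]\label{traj}
There is $c_1\in(0,1]$, depending only on $c_0$ and $C_0$, such that
\[
1\leq R\leq e^A(1+t)^A,\qquad |X|^\alpha\leq C'(1+t),\qquad \frac d{dt}\log\frac ZR\geq\frac{c_1\beta}{1+t}.
\]
Moreover, $Z\leq e^{-\beta}R$ for $t\leq eT$.
\end{lemma}

\begin{proof}
We have $t\dot R=a(Y)R$, $t\dot Z=b(Y)Z$, and $\jb Y^{-\alpha}/t=\min\{1/t,|X|^{-\alpha}\}$. The first bound follows from (V1). It implies $R^\alpha\leq2(1+t)^{1/2}$. Whenever $Z\geq R$ and $Z^\alpha\geq1+t$, (V2) gives $\frac d{dt}Z^\alpha\leq4C_0$. This proves the second bound. The third follows from it, because $b-a\geq\frac12c_0\beta\jb x^{-\alpha}$.

Let $H=\log(R/Z)$. While $H\geq0$, (V2) gives $\dot H\geq-2C_0(1+t)(\beta+H)$. Since $\beta+H(0)\geq L\beta$, the choice of $L$ yields $H\geq\beta$ on $[0,eT]$.
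\end{proof}

We now fix $\gamma=c_1/16$ and $T_1=e^{8L/c_1}$.

\begin{lemma}[Potentials of layers]\label{pot}
For $0\leq\gamma'\leq\gamma$,
\begin{align}
U_{\varrho^{\bar h}}(x)&\leq C(|x|^{-\alpha}+|x|^{-2\alpha})\big(\beta+\log(|x|/z)\big),\label{Ulog}\\
U^{\gamma'}_{\varrho^{\bar h}}(x)&\leq C_\beta\,\bar h^{-1/4}\jb x^{-\alpha-\gamma'}.\label{Ugamma}
\end{align}
The points of the main layer with age at least $T_1$ contribute at most $C'\jb x^{-\alpha}$ to $U_\varrho$.
\end{lemma}

\begin{proof}
On a streamline, $r\geq t^{-\beta}$ and $d\log r/d\log t=a-\beta\leq-\beta/2$. By \eqref{stream}, the $x'$-marginal of $\varrho^{\bar h}$ thus has density at most $Cr^{-\alpha}$. This holds even conditionally on $\zeta$.

By (V3), the transported density times $|X''|^k$ is nonincreasing along trajectories. Hence, at a point of age $t$,
\begin{equation}\label{dens}
\varrho^{\bar h}\leq Ct\,z^{-k}\leq C(r^{-\alpha}+r^{-2\alpha})z^{-k},
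\end{equation}
where we used $t=r^{-\alpha}R^\alpha\leq2r^{-\alpha}(1+t)^{1/2}$. It follows that
\begin{equation}\label{balls}
\varrho^{\bar h}(B_\sigma(x))\leq
\begin{cases}
C\sigma^n(\sigma+r)^{-\alpha}&\text{for all }\sigma>0,\\
C\sigma^dz^{-k}\big((\sigma+r)^{-\alpha}+(\sigma+r)^{-2\alpha}\big)&\text{for }\sigma\leq z/2 .
\end{cases}
\end{equation}
Summing over dyadic $\sigma$ proves \eqref{Ulog}.

Next consider the \emph{shell} of points with ages in $[t,e^\alpha t]$, or any part of it, on which $Z\geq Z_1$. With $\ell=t^{-\beta}$, its mass in a ball of radius $\sigma$ is at most $Ct\min\{\ell^n,\sigma^n,\sigma^d(\ell Z_1)^{-k}\}$. Its contribution to $U^{\gamma'}$ is therefore at most $Ct^{1+\gamma'\beta}$ times $Z_1^{-\gamma'}\log(2/Z_1)$ if $Z_1\leq1$, and times $Z_1^{-kn/d}$ if $Z_1\geq1$. Since $kn/d\geq1/2$, in both cases it is at most
\begin{equation}\label{shell}
Ct^{1+\gamma'\beta}Z_1^{-1/4}.
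\end{equation}
By Lemma \ref{traj}, we may take $Z_1=\bar h(1+t)^{c_1\beta}$. Summing over shells gives $U^{\gamma'}_{\varrho^{\bar h}}\leq C\beta\bar h^{-1/4}$. As $h^{-1/4}=T_1^{c_1\beta/32}$, the main shells with $t\geq T_1$ contribute at most $C$ to $U_\varrho$.

It remains to obtain the decay when $|x|^\alpha\geq C'$. The ball $\{|y|\leq|x|/2\}$ contributes at most $C|x|^{-\alpha-\gamma'}$, by \eqref{balls}. All other points have age at most $C'|x|^{-\alpha}$, by Lemma \ref{traj}, and we sum \eqref{shell} over these ages.
\end{proof}

In particular, the inner layer contributes $O(\eta^{1/4})$ to the bounds \eqref{Ugamma} for $\varrho$.

\subsection{Existence of profiles}
We call a fixed point of $v\mapsto v_\varrho$ in $\cV$ a \emph{profile}. Set $z_*=T^{-\beta}/2$.

\begin{proposition}[Profiles with large transverse strain]\label{profile}
For every large $\beta$ and every sufficiently small $\eta\geq0$, there is a profile. Limits in $C^1_{\rm loc}$ of profiles with $\eta\to0$ are profiles with $\eta=0$. Every profile satisfies
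\begin{equation}\label{strain}
b\geq20n\beta\ \text{ on }\{|x|\leq2z_*\},\qquad U_\varrho-b\leq\tfrac18\ \text{ on }\{z\geq\max\{r,z_*\}\}.
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps, $v\in\cV$ is arbitrary and $v_\varrho=(\tilde ax',\tilde bx'')$.

\medskip\noindent Step 1 ($N_\varrho\leq C'\jb x^{-\alpha}$). Since $N\leq U$ and $\eta$ is small, Lemma \ref{pot} reduces the claim to the part $\varrho_1$ of the main layer with ages at most $T_1$. On this part, $r^{-\alpha}\leq T_1$. So \eqref{balls} holds for $\varrho_1$ with the powers of $\sigma+r$ replaced by $C'\jb{\sigma+r}^{-\alpha}$.

This bounds the contribution of $\{|x-y|\leq z/2\}$. Elsewhere, use $|x''-y''|^2\leq2z^2+2|y''|^2$. The term with $z^2$ is also bounded by \eqref{balls}. We are left with the integral of $|y''|^2|x-y|^{-n-2}$ over two regions.

In the first, $z/2<|x-y|\leq|x|/4$. Here $r\geq|x|/2$, $r/2\leq|y'|\leq2r$, and $|x-y|\geq c(|x'-y'|+|y''|)$. On $\varrho_1$ we have $Z/R\geq h$, so (V2) gives $b\leq C'\beta$. Along each streamline, therefore,
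\[
\Big|\frac{d\log|y''|}{d\log|y'|}\Big|=\frac{|b-\beta|}{\beta-a}\leq C' .
\]
For fixed $\zeta$, the height $|y''|$ in this region is thus within a factor $C'$ of a constant $\delta$. The desired bound follows from the bound on the marginal and the identity
\begin{equation}\label{poisson}
\int_{\R^n}\frac{\delta^2\,dy'}{(|y'|^2+\delta^2)^{(n+2)/2}}=|\{|y'|\leq1\}| .
\end{equation}

In the second region, $|x-y|>|x|/4$, so $|x-y|\geq(|x|+|y|)/9$. The points with $|y|\leq|x|$ are handled by \eqref{balls}. The others have age at most $\bar t=\min\{T_1,C'|x|^{-\alpha}\}$. By \eqref{stream}, they contribute at most
\[
C\beta\,\Av\int_0^{\bar t}\frac{Z^2}{|X|^{n+2}}\,dt\leq C\beta\,\Av\int_0^{\bar t}\min\Big\{\frac ZR,\frac RZ\Big\}dt\leq C'\min\{1,\bar t\}.
\]
The last inequality uses the final two assertions of Lemma \ref{traj}.

\medskip\noindent Step 2 (Newton's theorem near the plane). Let $M(r)=\varrho(\{|y'|\leq r\})$. Since $R\geq1$, we have $M(r)\leq2r^{n-\alpha}$. We claim that
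\begin{equation}\label{newton}
|\tilde a(x)-r^{-n}M(r)|\leq Ce^{-\beta}r^{-\alpha}\qquad\text{if }r\geq T^{-\beta},\ z\leq e^{-\beta}r .
\end{equation}
By Lemma \ref{fields}, $r^n\tilde a(x)=\int J\,d\varrho$. Here $J(y)$ is the mass in $\{|x'|\leq r\}$ of the normalized kernel in \eqref{poisson}, centered at $y'$, with $\delta=|x''-y''|$. Thus
\[
|J(y)-1_{\{|y'|\leq r\}}|\leq C\min\Big\{1,\frac{\delta^2}{(|y'|-r)^2}\Big\},\qquad J(y)\leq\frac{C\delta^2r^n}{|y'|^{n+2}}\ \text{ if }|y'|\geq2r .
\]
Points of age at most $eT$ have $\delta\leq e^{-\beta}(r+|y'|)$. By the bound on the marginal, they produce an error at most $Ce^{-\beta}r^{n-\alpha}$. The remaining points have mass at most $C(eT)^{-\kappa}\leq Ce^{-\beta}r^{n-\alpha}$. This proves \eqref{newton}.

\medskip\noindent Step 3 (Fixed point). Lemma \ref{fields} and Steps 1 and 2 give (V1) for $v_\varrho$, with $A=C'$. Since $\tilde b\leq U_\varrho=k^{-1}\dv v_\varrho$, we get (V3), and \eqref{Ulog} gives the upper bound in (V2) with a dimensional $C_0$. Condition (V4) follows from \eqref{taylor} and \eqref{Ugamma}.

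If $t\leq\min\{T,|x|^{-\alpha}\}$, then $|Y(t)|\geq|x|$ and $|x-Y(t)|\leq4t^{-\beta}R$. Hence
\begin{equation}\label{Ulower}
U_\varrho(x)\geq c\beta\,\Av\int_0^{\min\{T,|x|^{-\alpha}\}}R(t)^{-n}\,dt .
\end{equation}
For $t\leq1$, the second part of (V1) gives $R\leq e^3$, so $U_\varrho\geq c\beta\jb x^{-\alpha}$. By Lemma \ref{fields} and Step 1, $\tilde b\geq(c\beta-C')\jb x^{-\alpha}$. This gives the lower bound in (V2) with a dimensional $c_0$. Thus $v_\varrho\in\cV$.

If $v$ converges in $\cV$ and $\eta$ converges, then trajectories converge, and so $\varrho$ converges weakly. Moreover, $\int_{|y|>\sigma}|y|^{-n}d\varrho\leq C\beta\sigma^{-\alpha}$. Therefore $\nabla v_\varrho$ converges in distributions, and $v_\varrho$ converges in $C^1_{\rm loc}$ by compactness. Schauder's theorem gives a profile, and the assertion on limits follows as well.

\medskip\noindent Step 4 (Strain). Now let $v=v_\varrho$. Let $t_1(r)$ and $t_2(r)$ be the ages of two streamlines at radius $r\geq T^{-\beta}$. Since $t_i=r^{-\alpha}R^\alpha$, both are at most $eT$ for large $\beta$. They satisfy $d\log t_i/d\log r=-1/(\beta-a)$, and $t_1/t_2\to1$ as $r\to\infty$. By \eqref{newton},
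\[
|\log(t_1/t_2)|\leq C\beta^{-1}e^{-\beta}T\leq\alpha .
\]
At a point of age $t\leq T$, we therefore have $M(r)\leq Ct^{-\kappa}$, and \eqref{newton} gives $a\leq Ct(R^{-n}+e^{-\beta})$. Since $R\leq e^A(1+T)^A$, this yields $\frac d{dt}R^n\leq C$ for large $\beta$. So $R^n\leq C(1+t)$ on $[0,T]$. By \eqref{Ulower}, Lemma \ref{fields}, and Step 1,
\[
b\geq c\beta\log(1+T)-C'\qquad\text{on }\{|x|\leq T^{-\beta}\}.
\]
We choose $T$ so that $c\log(1+T)\geq21n$.

Finally, let $z\geq\max\{r,z_*\}$ and apply \eqref{Uminusb}. Points of age at most $eT$ satisfy $|y''|\leq e^{-\beta}|y'|$ and $|x-y|\geq c(|x|+|y|)$. They contribute at most $C\beta e^{-2\beta}T$. Older points outside $B_{z_*/2}(x)$ contribute at most $C(eT)^{-\kappa}z_*^{-n}\leq CTe^{-\kappa}$. Older points inside this ball have $Z\geq(t/T)^\beta/4$, so by \eqref{shell} they contribute at most $CTe^{-\beta/4}$. The sum is below $1/8$ for large $\beta$.
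\end{proof}

\section{Linear instability}\label{instab}

From now on $\beta$ is fixed, and constants may depend on it. We write $f\lesssim g$ for $f\leq Cg$, and $f\simeq g$ if also $g\lesssim f$. Streamlines are now parametrized by $\tau=\log t$.

\subsection{The eigenvalue problem}
Given a profile, let $\Phi_\tau$ be the flow of $v(x)-\beta x$. Its orbits include the streamlines. It preserves $S=\operatorname{supp}\varrho$, and $(\Phi_\tau)_\#\varrho=e^{\kappa\tau}\varrho$ by \eqref{stream}.

On a streamline, $r\to0$ as $\tau\to\infty$. Once $r\leq z_*$, \eqref{strain} shows that $z$ grows exponentially until it reaches $z_*$, and it never falls below $z_*$ again. By Lemma \ref{traj}, $z$ also stays bounded as $\tau\to\infty$. Consequently
\begin{equation}\label{geom}
z\simeq\jb x\ \text{ on }S,\qquad \jb{Y(\tau)}\simeq\max\{1,e^{-\beta\tau}\}.
\end{equation}
By \eqref{DF}, $|D\Phi_\tau|\leq\exp\int_0^\tau(U_\varrho-\beta)$, the integral being taken along the orbit. Up to the time when $z$ reaches $z_*$, the integral of $U_\varrho$ is bounded, by \eqref{Ugamma}. Afterwards, $U_\varrho-\beta\leq\frac d{d\tau}\log z+\frac18$. Hence
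\begin{equation}\label{DPhi}
|D\Phi_\tau(y)|\lesssim e^{\tau/8}\,\frac{\jb{\Phi_\tau y}}{\jb y},\qquad e^{-\beta\tau}\lesssim\frac{\jb{\Phi_\tau y}}{\jb y}\lesssim1\qquad(y\in S,\ \tau\geq0).
\end{equation}
On the main layer, the constants in \eqref{geom} and \eqref{DPhi} are independent of $\eta$ and of the profile.

Suppose the particle at $t^\beta x$ is moved to $t^\beta(x+\Xi(\tau,x))$. The linearized equation for $\Xi$ is
\begin{equation}\label{lin}
\partial_\tau\Xi+(v-\beta x)\cdot\nabla\Xi=(\nabla v-\beta)\Xi-\cK\Xi,\qquad \cK\Xi:=\nabla F*(\Xi\varrho).
\end{equation}
Without the last term, it is solved by the semigroup $(G_\tau\Xi)(\Phi_\tau y)=D\Phi_\tau(y)\Xi(y)$. Its resolvent is $\cR_\lambda=\int_0^\infty e^{-\lambda\tau}G_\tau\,d\tau$ for $\Re\lambda>1/8$.

\begin{proposition}[Unstable eigenvalue]\label{unstable}
For some profile and some $\lambda$ with $\Re\lambda>1/2$, there is a nonzero continuous $\Xi:S\to\C^d$ that vanishes at infinity and satisfies $\Xi=-\cR_\lambda\cK\Xi$.
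\end{proposition}

We work with the transposed problem, which can be posed on a space independent of the profile. The transpose of $\cR_\lambda$ with respect to $\varrho$ is
\[
\cR_\lambda^*\psi(y)=\int_0^\infty e^{-(\lambda+\kappa)\tau}D\Phi_\tau(y)^{\mathsf T}\psi(\Phi_\tau y)\,d\tau .
\]
Let $\cY$ be the space of continuous $\psi:\{z>0\}\to\C^d$ with finite norm
\[
\|\psi\|=\sup\ \jb x^{n-\alpha/2}(z/\jb x)^{1/8}|\psi(x)|,
\]
and set $\cT_\lambda=\cK\cR_\lambda^*$. Since $\kappa\geq(n-1)\beta$, \eqref{geom} and \eqref{DPhi} give
\begin{equation}\label{Rstar}
|\cR^*_\lambda\psi(y)|\lesssim\jb y^{-n+\alpha/2}\|\psi\|\qquad(y\in S,\ \Re\lambda>1/2),
\end{equation}
again uniformly on the main layer.

\begin{lemma}[Compactness]\label{compact}
The functions $\nabla F*(f\varrho^{\bar h})$, where $|f|\leq\jb\cdot^{-n+\alpha/2}$ and $\varrho^{\bar h}$ is either layer of any profile, form a relatively compact subset of $\cY$.
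\end{lemma}

\begin{proof}
By \eqref{balls}, the measures $f\varrho^{\bar h}$ have bounded total variation. Splitting the integral at $|y|=|x|/2$ for large $|x|$ and using \eqref{Ulog}, we bound the functions by $C\jb x^{-n}(\jb x/z)^{1/16}$. By \eqref{dens}, they are equicontinuous on compact subsets of $\{z>0\}$.
\end{proof}

Thus $\cT_\lambda$ is an analytic family of compact operators on $\cY$ for $\Re\lambda>1/2$. \emph{It suffices to find a profile and such a $\lambda$ for which $I+\cT_\lambda$ is not injective.} Indeed, a nonzero $\psi$ in its kernel is a nonzero element of $L^1(\varrho)$. By Fubini's theorem, it annihilates the range of $I+\cR_\lambda\cK$ on $C_b(S;\C^d)$. On this space $\cK$ is compact, by \eqref{taylor} and \eqref{Ugamma}. The Fredholm alternative then provides $\Xi$, which vanishes at infinity because $\cK\Xi$ does.

\subsection{The limit of the inner layer}
Take profiles $v_j$ with $0<\eta_j\to0$ that converge in $C^1_{\rm loc}$ to a profile $v$. Objects without the index $j$ refer to $v$. The origin is a saddle of $\Phi$, with unstable and stable rates
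\[
u=b(0)-\beta\geq19n\beta,\qquad s=\beta-a(0)\in[\beta-A,\beta].
\]
Since $0\notin S$, the field $v$ is smooth near the origin. On $\{z=0\}$ and on $\{r=0\}$, the matrix $\nabla v$ is block diagonal.

Let $Y^-(\tau)$ be the orbit in $\{z=0\}$ with $Y^-(\tau)\sim e^{-\beta\tau}(\omega',0)$ as $\tau\to-\infty$. Set
\[
z^-(\tau)=\exp\Big(-\beta\tau+\int_{-\infty}^\tau b(Y^-)\Big),\qquad c_-=\lim_{\tau\to\infty}e^{-u\tau}z^-(\tau),\qquad g=\frac{c_-}{z^-}.
\]
Let $Y^+(\sigma)$ be the orbit in $\{r=0\}$ with $Y^+(\sigma)\sim c_-\zeta e^{u\sigma}(0,\omega'')$ as $\sigma\to-\infty$. Let $\Psi^+$ be the solution of $\dot\Psi^+=(\nabla v(Y^+)-\beta)\Psi^+$ with $\Psi^+(\sigma)\sim e^{u\sigma}\Pi$ as $\sigma\to-\infty$. As in \eqref{DPhi}, $|Y^+|\simeq1$ and $|\Psi^+|\lesssim e^{\sigma/8}$ for $\sigma\geq0$.

We identify $\C^k$ with $\{0\}\times\C^k$, and define $\cF_\lambda:\C^k\to\cY$ and $\Lambda_\lambda:\cY\to\C^k$ by
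\[
\cF_\lambda(x)=\beta\int_\R e^{\lambda\tau}g(\tau)\,\Av\nabla F(x-Y^-(\tau))\Pi\,d\tau,\qquad
\Lambda_\lambda\psi=\int_\R e^{-(\lambda+\kappa)\sigma}\,\Av\big[\Psi^+(\sigma)^{\mathsf T}\psi(Y^+(\sigma))\big]d\sigma .
\]
Near the origin, in the variables $r=|Y^-|$ and $z=|Y^+|$, the weights in these integrals behave like $r^{\theta'}dr/r$ and $z^\theta dz/z$, where
\[
\theta'=\frac{u-\lambda}s,\qquad\theta=1-\frac{\lambda+\kappa}u .
\]
Hence $\Lambda_\lambda$ is bounded and analytic for $\Re\lambda>1/2$, $\Re\theta>1/8$. The operator $\cF_\lambda$ is analytic in the strip
\[
\Sigma=\{\Re\lambda>1/2,\ \Re\theta'>n-1/16\}.
\]
Indeed, there it is the convolution of $\nabla F$ with a density on $\{z=0\}$ bounded by $C\min\{r^{-1/16},r^{-n-1}\}$. The line $\Re\theta=1/2$, that is, $\Re\lambda=u/2-\kappa$, lies in $\Sigma$.

\begin{lemma}[The inner layer as a delay]\label{delay}
Let $\lambda=u/2-\kappa+i\nu$. Define $\tau_j$ by $\eta_je^{u_j\tau_j}=1$, choose $\nu_j\to\nu$ with $\nu_j\tau_j\in2\pi\mathbb Z$, and set
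\[
\cT_j(\xi)=\cT_{j,\lambda_j},\qquad \lambda_j=u_j/2-\kappa+i\nu_j+\xi/\tau_j .
\]
If $\xi_j\in\C$ and $\psi_j\in\cY$ are bounded, then $\cT_j(\xi_j)\psi_j$ is relatively compact in $\cY$. If $\xi_j\to\xi$ and $\psi_j\to\psi$, it converges to $(\cT_\lambda+e^{-\xi}\cF_\lambda\Lambda_\lambda)\psi$.
\end{lemma}

\begin{proof}
The contribution of the main layer is relatively compact by \eqref{Rstar} and Lemma \ref{compact}. It converges to $\cT_\lambda\psi$ in distributions by dominated convergence, hence also in $\cY$.

Let $Y_j$ be an inner streamline, $z_j=|Y_j''|$, and $\Psi_j(\tau,\tau')=D\Phi_{j,\tau'-\tau}(Y_j(\tau))$. Let $\tau_j^*$ be the time at which $z_j$ reaches $z_*$ after $Y_j$ enters $\{r\leq z_*\}$. By (V1) and \eqref{strain},
\begin{equation}\label{passage}
|Y_j(\tau)|\lesssim e^{-\beta\tau/2}+e^{-\beta(\tau_j^*-\tau)}\qquad(0\leq\tau\leq\tau_j^*).
\end{equation}
By (V4), the integrals of $|\nabla v_j(Y_j)-\nabla v_j(0)|$ and $|b_j(Y_j)-b_j(0)|$ over this interval are bounded. It follows that $\tau_j^*=\tau_j+O(1)$. Using (V4) for $\tau\leq0$ and \eqref{strain} for $\tau\geq\tau_j^*$, we obtain, uniformly in $j$ and for $\tau\leq\tau'$,
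\[
z_j(\tau)\simeq\begin{cases}\eta_je^{-\beta\tau},&\tau\leq0,\\ \eta_je^{u_j\tau},&0\leq\tau\leq\tau_j,\\ 1,&\tau\geq\tau_j,\end{cases}
\qquad
|\Psi_j(\tau,\tau')|\lesssim\frac{z_j(\tau')}{z_j(\tau)}\,e^{(\tau'-\max\{\tau,\tau_j\})_+/8}.
\]
The inner layer contributes $\nabla F*(f_j\varrho_j^{\eta_j})$ to $\cT_j(\xi_j)\psi_j$, where
\begin{equation}\label{fj}
f_j(Y_j(\tau))=\sqrt{\eta_j}\int_\tau^\infty e^{-(\lambda_j+\kappa)(\tau'-\tau)}\Psi_j(\tau,\tau')^{\mathsf T}\psi_j(Y_j(\tau'))\,d\tau' .
\end{equation}
For $0\leq\tau\leq\tau'\leq\tau_j$, the integrand, including the factor $\sqrt{\eta_j}$, is $O(e^{-u_j\tau/2}z_j(\tau')^{3/8})$. Beyond $\tau_j$ it decays exponentially in $\tau'$. Thus $|f_j|\lesssim1$ for $\tau\geq0$. For $\tau\leq0$, the range $\tau'\leq0$ contributes $O(\eta_j^{3/8}e^{(n-\alpha/2)\beta\tau})$, and the range $\tau'\geq0$ contributes $O(e^{u_j\tau/2})$. Hence $|f_j|\lesssim\jb\cdot^{-n+\alpha/2}$, and Lemma \ref{compact} applies.

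To identify the limit, fix $\tau$ and write $\tau'=\tau_j+\sigma$. The bounds above show that large $|\sigma|$ is uniformly negligible in \eqref{fj}. By \eqref{passage} and Gronwall's inequality, for fixed large $D$,
\[
e^{-u_j(\tau_j-2D)}\Psi_j(D,\tau_j-D)=\Pi+O(e^{-\gamma\beta D/2})+o(1).
\]
The same holds for $z_j(\tau_j-D)/z_j(D)$, with $1$ in place of $\Pi$. Letting $j\to\infty$ and then $D\to\infty$, we find
\[
Y_j(\tau)\to Y^-(\tau),\qquad Y_j(\tau_j+\sigma)\to Y^+(\sigma),\qquad \eta_j\Psi_j(\tau,\tau_j+\sigma)\to g(\tau)\Psi^+(\sigma).
\]
Moreover, $e^{-(\lambda_j+\kappa)\tau_j}=\sqrt{\eta_j}\,e^{-\xi_j}$. The orbit $Y^-$ depends only on $\omega'$, while $Y^+$ depends only on $(\omega'',\zeta)$. Dominated convergence in \eqref{stream} now gives the limit $e^{-\xi}\cF_\lambda\Lambda_\lambda\psi$.
\end{proof}

The main layer also responds to the displacement of the inner one. We show next that its response cannot cancel the feedback.

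\begin{lemma}[The feedback does not vanish]\label{feedback}
Suppose $I+\cT_\lambda$ is invertible whenever $\Re\lambda>1/2$. Then
\[
\mathfrak c(\lambda):=\tr\big(\Lambda_\lambda(I+\cT_\lambda)^{-1}\cF_\lambda\big)
\]
is nonzero at some point of the line $\Re\theta=1/2$.
\end{lemma}

\begin{proof}
Since $u\theta=s\theta'-\kappa$ and $\beta$ is large compared with $A$, we have $\Re\theta>-1/16$ on $\Sigma$. Let $\lambda_0$ be the real number at which $\theta+\theta'=n$. There $\theta=(1-na(0))/(u+s)$, so $|\theta|\leq nA/\beta$ and $\lambda_0\in\Sigma$. We prove that $\theta\mathfrak c$ continues meromorphically to $\Sigma$ with a pole at $\lambda_0$, which implies the lemma. Call a function of $\lambda$ \emph{regular} if its product with $\theta$ continues analytically to $\Sigma$.

Suppose $\psi_\lambda$ depends analytically on $\lambda\in\Sigma$, both in $\cY$ and as a Lipschitz function near the origin. Since
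\[
\Psi^+(\sigma)^{\mathsf T}\psi_\lambda(Y^+(\sigma))=e^{u\sigma}\big(\Pi\psi_\lambda(0)+O(e^{u\sigma})\big)\qquad(\sigma\leq0),
\]
the function $\Lambda_\lambda\psi_\lambda$ is regular. Because $0\notin S$, this applies to the second term in
\[
(I+\cT_\lambda)^{-1}\cF_\lambda=\cF_\lambda-\cT_\lambda(I+\cT_\lambda)^{-1}\cF_\lambda .
\]
It also applies to the part of $\cF_\lambda$ coming from $|Y^-|\geq\delta$, for a small fixed $\delta>0$. The part of $\Lambda_\lambda$ coming from $|Y^+|\geq\delta$ is analytic on $\Sigma$.

In what remains, change variables to $r=|Y^-|$ and $z=|Y^+|$. Since $v$ is smooth near the origin, $\mathfrak c$ equals, up to a regular function,
\[
C(\lambda)\int_0^\delta\!\!\int_0^\delta z^\theta r^{\theta'}\Big[H(r,z)\big(1+e_\lambda(r)\big)+O\big(z(r+z)^{-n}\big)\Big]\frac{dz}z\frac{dr}r .
\]
Here $C(\lambda)$ is entire and positive on $\R$, and $e_\lambda(r)=O(r)$ does not depend on $z$. After multiplication by $C(\lambda)$, both error terms are analytic in $\lambda$, with locally uniform bounds. Finally,
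\[
H(r,z)=\tr(\Pi\,\nabla F\,\Pi)=\Big(k-\frac{nz^2}{r^2+z^2}\Big)(r^2+z^2)^{-n/2}.
\]
The integral of the last error term converges on $\Sigma$, since $\Re\theta+1>0$ and $\Re(\theta+\theta')+1>n$. The term with $e_\lambda$ is regular too. Indeed, replacing $H(r,z)$ by $H(r,0)$ gives $1/\theta$ times an analytic function, and the difference is integrable because $|H(r,z)-H(r,0)|\lesssim r^{-n}(z/r)^{1/2}$. For the same reason, in the main term we may replace the square by the quarter disc of radius $\delta$. Polar coordinates then show that $\theta\mathfrak c$ equals, up to a function analytic on $\Sigma$,
\[
C(\lambda)\,\frac{\delta^{\theta+\theta'-n}}{\theta+\theta'-n}\cdot\frac{\Gamma(1+\theta/2)\,\Gamma(\theta'/2)}{\Gamma((\theta+\theta')/2)}\Big(k-\frac{n\theta}{\theta+\theta'}\Big).
\]
At $\lambda_0$ the last factor is $k-\theta>0$, so the residue is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unstable}]
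If $I+\cT_\lambda$ fails to be invertible for some $\Re\lambda>1/2$, the limiting profile $v$ has the required property. Otherwise, take $\lambda$ from Lemma \ref{feedback}. The $k\times k$ matrix $\Lambda_\lambda(I+\cT_\lambda)^{-1}\cF_\lambda$ has a nonzero eigenvalue. Hence
\[
I+\cT_\lambda+e^{-\xi}\cF_\lambda\Lambda_\lambda
\]
has a kernel element $\psi\neq0$ at some $\xi_0$, and it is invertible on a small circle about $\xi_0$.

Suppose that, along a subsequence, $I+\cT_j(\xi)$ is invertible throughout the closed disc. The inverses are bounded on the circle uniformly in $j$, since otherwise Lemma \ref{delay} would produce a kernel for the limit at a point of the circle. By the maximum principle, they are uniformly bounded at $\xi_0$. But $(I+\cT_j(\xi_0))\psi\to0$, a contradiction. So $v_j$ has the required property for large $j$.
\end{proof}

\section{Nonuniqueness of gradient flows}\label{nonuniq}

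We fix the profile given by Proposition \ref{unstable}. Constants may now depend on it.

\subsection{The unstable subspace}
Truncating the datum produces displacements that grow at infinity in self-similar variables. Accordingly, let $W=\jb x^{1-\alpha/2}$, and let $\widetilde\cX$ be the space of continuous fields $\Xi$ on $S$ with $\Xi=o(W)$ at infinity, normed by $\sup|\Xi|/W$. By \eqref{DPhi}, $G_\tau$ is a strongly continuous semigroup on $\widetilde\cX$, with $\|G_\tau\|\lesssim e^{\tau/8}$. We replace $\cK$ by
\[
\cK^\sharp\Xi(x)=\int\big(\nabla F(x-y)-1_{\{|y|\geq1\}}\nabla F(y)\big)\Xi(y)\,d\varrho(y),
\]
which changes $\cK\Xi$ only by a constant when $\Xi$ is bounded. By \eqref{Ugamma} and \eqref{balls},
\begin{equation}\label{Wint}
W(x)U_\varrho(x)+\int_{1\leq|y|\leq8\jb x}\frac{W(y)}{|y|^n}\,d\varrho+\jb x\int_{|y|\geq8\jb x}\frac{W(y)}{|y|^{n+1}}\,d\varrho\lesssim\jb x^{-\alpha}W(x).
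\end{equation}
So $|\cK^\sharp\Xi|\lesssim\|\Xi\|\jb x^{-\alpha}W$. Together with local H\"older continuity, this makes $\cK^\sharp$ compact.

Let $\cL$ be the generator of $G_\tau$ minus $\cK^\sharp$. A compact perturbation preserves the essential growth bound of a semigroup \cite[Section IV.2]{EN}. Hence, for all but finitely many $\vartheta\in(1/4,1/2)$, the spectral projection $P$ of $\cL$ onto $\{\Re\lambda>\vartheta\}$ has finite rank, and $\|e^{\tau\cL}(I-P)\|\lesssim e^{\vartheta_-\tau}$ for some $\vartheta_-<\vartheta$ \cite[Section V.3]{EN}. Fix such a $\vartheta$.

The operator $\cL$ maps constant fields to constant fields. Therefore $e^{\tau\cL}$ and $P$ act on the real quotient space $\cX=\widetilde\cX/\R^d$, whose norm we also denote by $\|\cdot\|$. By Proposition \ref{unstable}, $\cX^u:=P\cX\neq\{0\}$. Choose a Euclidean norm $|\cdot|$ on $\cX^u$ such that $\cL\xi\cdot\xi\geq\vartheta_+|\xi|^2$ for some $\vartheta_+>\vartheta$. By density, there is a linear map $\xi\mapsto f_\xi\in C_c^\infty(\R^d;\R^d)$ on $\cX^u$ with $Pf_\xi=\xi$.

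\begin{lemma}[Continuity of $P$]\label{Pcont}
If $\Xi_j$ is bounded in $\widetilde\cX$ and tends to zero at every point of every streamline, then $P\Xi_j\to0$.
\end{lemma}

\begin{proof}
We have $(\lambda-\cL)^{-1}=\cR_\lambda-(\lambda-\cL)^{-1}\cK^\sharp\cR_\lambda$. The first term is analytic, so it does not contribute to the contour integral defining $P$. By dominated convergence, $\cK^\sharp\cR_\lambda\Xi_j\to0$ pointwise, and hence in norm by compactness.
\end{proof}

\subsection{Solutions of finite mass}
We return to general $\chi\geq0$, and assume $\alpha<q-p$. For a small fixed $\ell_0>0$, let
\[
\mu_0=\rho_0\,1_{\{r\leq\ell_0\}} .
\]
Then $\mu_0\in L^m$ whenever $m(k+\alpha)<d$. We normalize its mass at the end.

Let $t_J=e^{\tau_J}$ be small, and let $\xi\in\cX^u$ with $|\xi|\leq1$. At time $t_J$, place the particle of $\mu_0$ with label $x_0$ at
\[
\widehat X(t_J,x_0)=X(t_J,x_0)+t_J^{\beta+\vartheta}f_\xi\big(t_J^{-\beta}X(t_J,x_0)\big).
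\]
The displacement is a diffeomorphism with Jacobian $1+O(t_J^\vartheta)$. By \eqref{dens} and Lemma \ref{traj}, the resulting density, in self-similar variables, is bounded at a particle of age $\sigma$ by
\begin{equation}\label{decay}
C\sigma^{1+k\beta}(1+\sigma)^{-c_2\beta}
\end{equation}
for any $c_2\leq c_1$. A shell of age $\sigma\geq1$ thus contributes $O(\sigma^{(d-c_2\beta n)/k})$ to the integral of the $m_*$-th power of the density. For large $\beta$ this is summable, and it remains so for slightly larger powers. Proposition \ref{wp} therefore gives a solution of \eqref{agg} for $t\geq t_J$. We denote its trajectories by $\widehat X(t,x_0)$. They depend continuously on $\xi$.

With $t=e^\tau$, define the displacement $\Xi$ by
\[
\Xi\big(\tau,t^{-\beta}X(t,x_0)\big)=t^{-\beta}(\widehat X-X)\big(t,\min\{1,\ell_0/|x_0'|\}\,x_0\big).
\]
The minimum extends $\Xi$ to the discarded labels. For $t\geq t_J$, both flows are continuous on $\R^d$, so $\Xi(\tau)$ extends to a bounded continuous field on $S$. Moreover, $\Xi(\tau_J)=e^{\vartheta\tau_J}f_\xi$ for small $t_J$.

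\begin{lemma}[Nonlinear error]\label{error}
If $\beta$ is large and $\ell_0$ is small, there are $\delta_0>0$ and $\bar\tau\in\R$ with the following property. As long as $\tau\leq\bar\tau$ and $\|\Xi\|\leq\delta_0$ on $[\tau_J,\tau]$, the displacement is a mild solution in $\cX$ of
\[
\partial_\tau\Xi=\cL\Xi+\mathcal E,\qquad \|\mathcal E\|\lesssim\|\Xi\|^{1+\gamma_1}+e^{\tau/2}.
\]
The exponent $\gamma_1>0$ and all constants are independent of $t_J$ and $\xi$.
\end{lemma}

\begin{proof}
Let $\delta=\|\Xi(\tau)\|$, and choose a representative with $|\Xi|\leq2\delta W$. Write $\varrho=\varrho_{\rm in}+\varrho_{\rm out}$, where $\varrho_{\rm in}$ consists of the retained particles, those of age at least $t/\ell_0^\alpha$. Then $|x|\lesssim t^{-\beta}$ on $\varrho_{\rm in}$ and $|x|\gtrsim t^{-\beta}$ on $\varrho_{\rm out}$. By \eqref{shell}, $U_{\varrho_{\rm out}}\lesssim t$. Up to translation, the rescaled solution is $\hat\varrho=(\mathrm{id}+\Xi)_\#\varrho_{\rm in}$.

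\medskip\noindent Step 1 (Density bound). By Lemma \ref{traj}, there is $c>0$, independent of $\beta$, such that $|y|\geq\jb x$ whenever $x$ has age at least $1$ and $y$ has age in $[c/2,c]$. Such points $y$ are retained when $t$ is small. After displacement, $x$ and $y$ are at distance at most $4|y|$. As in \eqref{Ulower}, we get $U_{\hat\varrho}(x+\Xi(x))\geq c'\beta$, with $c'$ independent of $\beta$.

For small $\ell_0$ and $t$, the support of the solution is small in the original variables. By \eqref{lapK}, the divergence of its velocity is therefore nonnegative on the support, and at least $c'\beta/(2t)$ at particles of age at least $1$. So \eqref{decay} persists with $c_2=\min\{c_1,c'/2\}$.

Let $\gamma_1=\min\{\gamma,c_2/(2d)\}$ and $0\leq\gamma'\leq\gamma_1$. By \eqref{interp}, a shell of age $\sigma$ contributes $O(\sigma^{1+\gamma'\beta}(1+\sigma)^{-c_2\beta/d})$ to $U^{\gamma'}_{\hat\varrho}$. For large $\beta$, summing as in Lemma \ref{pot} gives
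\begin{equation}\label{Uhat}
U^{\gamma'}_{\hat\varrho}\lesssim\jb x^{-\alpha-\gamma'}.
\end{equation}

\medskip\noindent Step 2 (Retained particles). Subtract the equations of motion of $\widehat X$ and $X$. Modulo a constant field, the error at a retained particle $x$ is $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int\Big(Q\big(x-y,\Xi(x)-\Xi(y)\big)-1_{\{|y|\geq1\}}Q\big(-y,-\Xi(y)\big)\Big)d\varrho_{\rm in}(y),\\
I_2&=-v_{\varrho_{\rm out}}(x)-\int\Big(\nabla F(x-y)\big(\Xi(x)-\Xi(y)\big)+\nabla F(y)\Xi(y)\Big)d\varrho_{\rm out}(y),
\end{align*}
and $I_3$ is the rescaled attractive velocity at $x+\Xi(x)$ minus its value at the origin.

In $I_1$, for $|y|\leq8\jb x$ we estimate the two terms separately, using \eqref{taylor}, \eqref{Ugamma}, and \eqref{Uhat} for the first and $|Q|\lesssim\delta^2W(y)|y|^{-n}$ for the second. For $|y|\geq8\jb x$, the mean value theorem bounds the integrand by $C\delta^2\jb xW(y)|y|^{-n-1}$. By \eqref{Wint}, $|I_1|\lesssim\delta^{1+\gamma_1}W(x)$.

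The same splitting, with $U_{\varrho_{\rm out}}\lesssim t$, gives $|I_2|\lesssim t\jb x$.

By \eqref{Uhat}, $\hat\varrho$ gives mass $O(\sigma^{n-\alpha})$ to any ball of radius $\sigma$, and its support has diameter $O(t^{-\beta})$. Since $\alpha<q-p$, the gradient of the rescaled attractive velocity is at most
\[
Ct^{\beta(q-p)}\sup_x\int|x-y|^{q-p-n}\,d\hat\varrho(y)\lesssim t^{\beta(q-p)}\,t^{-\beta(q-p-\alpha)}=t .
\]
So $|I_3|\lesssim t\jb x$. Finally, $t\jb x\lesssim t^{1/2}W(x)$ for retained particles.

\medskip\noindent Step 3 (Discarded particles). At a discarded particle $x$, the displacement and its material derivative equal those of a retained particle $x_*$ with $|x_*|\simeq t^{-\beta}\lesssim|x|$. The errors at $x$ and $x_*$ thus differ only by the values of $(\nabla v)\Xi-\cK^\sharp\Xi$ at these two points. By \eqref{Wint}, both values are $O(t\delta W(x))$.
\end{proof}

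\subsection{The main theorem}

\begin{theorem}[Sharp threshold for uniqueness]\label{main}
Assume (E1)--(E2), and let $m_*=d/(d+p-2)$.
\begin{itemize}
\item[(i)] Every compactly supported probability density in $L^{m_*}$ is the initial datum of exactly one $L^{m_*}$ solution.
\item[(ii)] For every $1\leq m<m_*$, there is a compactly supported probability density $\mu_0\in L^m$ that is the initial datum of uncountably many solutions $\mu\in C([0,\infty);L^m)$ of \eqref{agg}. Each has compact support and locally bounded velocity, and satisfies the energy identity \eqref{EI}. Moreover, there is $m'>m_*$ such that each belongs to $L^\infty_{\rm loc}((0,\infty);L^{m'})$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is contained in Proposition \ref{wp}. For (ii), we may assume $m>d/(k+1)$. Take $\beta$ so large that all the preceding results apply and $m(k+\alpha)<d$.

\medskip\noindent Step 1 (Prescribing the unstable component). Fix $\tau_0\leq\bar\tau$ sufficiently negative, and let $\tau_J<\tau_0$. Put $\pi(\tau)=e^{-\vartheta\tau}P\Xi(\tau)$, so that $\pi(\tau_J)=\xi$. Suppose that $|\pi|\leq2$ and $\|\Xi\|\leq C_*e^{\vartheta\tau}$ up to some time $\tau\leq\tau_0$. Since $\vartheta<1/2$, Lemma \ref{error} gives $\|\mathcal E\|=o(e^{\vartheta\tau})$ as $\tau_0\to-\infty$, uniformly in $\tau_J$ and $\xi$. Duhamel's formula then gives
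\[
\|(I-P)\Xi(\tau)\|\leq(C+o(1))e^{\vartheta\tau},
\]
with $C$ independent of $C_*$. Choosing $C_*$ large and then $\tau_0$, we conclude by continuity that
\begin{equation}\label{trap}
\|\Xi(\tau)\|\leq C_*e^{\vartheta\tau}\qquad\text{as long as }|\pi|\leq2\text{ and }\tau\leq\tau_0 .
\end{equation}
In this range, $\frac d{d\tau}|\pi|\geq(\vartheta_+-\vartheta)|\pi|-o(1)$, which is positive when $|\pi|\geq1/2$.

We now use Wa\.zewski's argument \cite{Waz}. Let $\tau^*(\xi)$ be the first time at which $|\pi|=1$, or $\tau_0$ if there is no earlier such time. Since exits are transversal, $\xi\mapsto\pi(\tau^*(\xi))$ is a continuous map of the closed unit ball of $\cX^u$ to itself. It is the identity on the boundary, so it is onto. Hence, for each $|\xi_0|<1$, some $\xi$ gives a solution that satisfies \eqref{trap} on $[\tau_J,\tau_0]$ and has $\pi(\tau_0)=\xi_0$.

\medskip\noindent Step 2 (Passing to the initial time). Translate this solution so that its center of mass, which is conserved, is zero. This does not change the class of $\Xi$ in $\cX$. By symmetry, $\widehat X-X$ then has mean zero with respect to $\mu_0$. Since $W\lesssim t^{1/2-\beta}$ on the retained particles, \eqref{trap} gives
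\begin{equation}\label{close}
|\widehat X(t,x_0)-X(t,x_0)|\lesssim t^{\vartheta+1/2}\qquad(t_J\leq t\leq e^{\tau_0}).
\end{equation}
By \eqref{decay} and Proposition \ref{wp}, the solutions are bounded in some $L^{m'}$ with $m'>m_*$ on compact subsets of $(0,\infty)$, uniformly in $t_J$. Since $\dv V\geq0$, their $L^m$ norms are at most $(1+O(t_J^\vartheta))e^{Ct}\|\mu_0\|_{L^m}$.

Along a sequence $t_J\to0$, they converge to an $L^m$ solution $\mu^{\xi_0}$, and their velocities converge locally uniformly. By \eqref{close}, the initial datum of $\mu^{\xi_0}$ is $\mu_0$. The norm bound and uniform convexity give continuity in $L^m$ at $t=0$. For $t>0$, continuity follows from transport by a $C^1$ flow.

\medskip\noindent Step 3 (The solutions are distinct). Fix a label $x_0\neq0$. By \eqref{Uhat}, \eqref{close}, and the estimate of the attraction in Lemma \ref{error}, the velocities are Lipschitz near $x_0$, uniformly for small $t$ and in $t_J$. So the velocity of $\mu^{\xi_0}$ has a unique integral curve starting at $x_0$, and $\widehat X(\cdot,x_0)$ converges to it.

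Consequently, $\Xi(\tau_0)$ converges boundedly on every streamline to a limit determined by $\mu^{\xi_0}$. If $\mu^{\xi_0}=\mu^{\xi_1}$, we apply Lemma \ref{Pcont} to the difference of the two approximating sequences and obtain $\xi_0=\xi_1$.

Finally, let $M_0$ be the mass of $\mu_0$. Replacing $\mu(t)$ by $M_0^{-1}\mu(t/M_0)$ preserves \eqref{agg} and gives probability measures.
\end{proof}

\begin{corollary}[Regularization does not select a flow]\label{selection}
Let $d/(k+1)<m<m_*$, and let $\mu$ be any of the solutions in Theorem \ref{main}(ii). Then there are gradient flows $\mu_\epsilon$ of $\E_\epsilon$ such that
\[
\mu_\epsilon(0)\to\mu_0\ \text{ in }L^m,\qquad \E_\epsilon(\mu_\epsilon(0))\to\E(\mu_0),
\]
and $d_W(\mu_\epsilon(t),\mu(t))\to0$ locally uniformly on $[0,\infty)$. In particular, there are initial data with these two properties for which the regularized gradient flows do not converge as $\epsilon\to0$.
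\end{corollary}

\begin{proof}
Fix $\delta>0$. By Proposition \ref{wp}, the regularized flows starting from $\mu(\delta)$ converge to $\mu(\delta+\cdot)$, and $\E_\epsilon(\mu(\delta))\to\E(\mu(\delta))$. Take $\mu_\epsilon(0)=\mu(\delta_\epsilon)$, where $\delta_\epsilon\to0$ sufficiently slowly, and use \eqref{EI} and continuity in $L^m$. For the last claim, alternate between the approximations of two different solutions.
\end{proof}

\end{document}
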